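# Range of pairwise and multipartite entanglement near non-transverse factorizing fields in infinite spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far entanglement extends near a non-transverse factorizing field in the thermodynamic limit, for $XYZ$ arrays of any spin, dimension and finite coupling range. For ferromagnetic couplings we prove that the pairwise entanglement range diverges as $\xi\ln(1/|\delta|)$. Here $\delta$ is the detuning of the field and $\xi$ is the direction-dependent decay length of the static susceptibility of the factorized state. Closer pairs are entangled and more distant pairs are exactly separable. For spin $1/2$ this holds on the whole non-transverse ground state branch, while for higher spin the separability statement excludes at most a discrete set of fields. It is also shown that every finite set of spins becomes genuinely multipartite entangled close enough to factorization. For couplings of arbitrary sign, including frustrated antiferromagnets, the multipartite result holds at all but countably many fields, and at almost every field the pairwise range is logarithmic up to a $\ln\ln$ factor.

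## I. Introduction

An interacting spin system can have an exact product ground state (GS) at special values of the applied field. This factorization was found in $XYZ$ chains by Kurmann, Thomas and Müller [1], and was later studied in general arrays with transverse fields [2–4]. Cerezo, Rossignoli and Canosa [5] showed that a uniform product eigenstate also exists along four straight lines of non-transverse fields. It is a non-degenerate GS when the field is strong enough.

Ref. [5] further concluded that pairwise entanglement has full range near these lines, and Ref. [6] extended this conclusion to non-uniform systems. The argument is first order perturbation theory in a finite array. It takes the two-spin amplitudes to be nonzero without bounding them, and it does not control the remainder as the size grows. It therefore does not determine which pairs are entangled at a given field in a large system.

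A quantitative answer is known for the spin $1/2$ $XY$ chain in a transverse field, where the free fermion solution gives a logarithmic divergence of the range [7,8]. Multipartite entanglement of a few spins has been evaluated in the same chain [9]. That solution is not available in a non-transverse field. More recently, exact separability of distant spins has been studied for general many-body states [10] and gapped GSs [11], and the pattern of entangled pairs in a polarized magnet has been examined in [12]. The standard route to separability combines decay of correlations with a ball of separable states. It bounds the range from above but does not locate it.

In this work we obtain the leading asymptotics of the range, including its coefficient, without using an exact solution. For ferromagnetic (FM) couplings, the range in the direction of a unit vector $e$ is

$$R(e)=[\xi(e)+o(1)]\,\ln(1/|\delta|),\qquad \delta\to0,$$

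where $\xi(e)$ is the decay length of the static susceptibility at the factorizing field. The thermodynamic limit is taken before $\delta\to0$. We also extend the full range property from pairs to genuine multipartite entanglement of any number of spins, and obtain nearly matching bounds on the range for couplings of arbitrary sign.

Section II analyzes the factorized GS and its first order correction. The two main theorems are stated and proved in Sec. III, and Sec. IV contains the conclusions.

## II. Ground state near a non-transverse factorizing field

### A. General equations

Consider $n=L^d$ spins $S$ on the periodic lattice $\mathbb Z_L^d$, with

$$H=-\sum_i \mathbf h\cdot\mathbf S_i-\tfrac12\sum_{i\ne j}r_{i-j}\sum_\mu J_\mu S_i^\mu S_j^\mu. \tag{1}$$

The weights $r_v=r_{-v}\ge0$, with $r_0=0$, have a finite support which generates $\mathbb Z^d$. We set $\bar r=\sum_v r_v$. The three couplings are assumed distinct, and the axes are labeled so that $J_x>J_y>J_z$. The FM case is $J_z\ge0$.

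Define $\theta\in(0,\pi/2)$, $g>0$, $J'$ and $J_*$ by

$$\cos^2\theta=\frac{J_y-J_z}{J_x-J_z},\qquad g^2=(J_x-J_y)(J_y-J_z),$$
$$J'=J_x+J_z-J_y,\qquad J_*=\max(J_x,-J_y). \tag{2}$$

Let $\mathbf n=(\sin\theta,0,\cos\theta)$ and $\mathbf n^\perp=(-\cos\theta,0,\sin\theta)$, and write the field as

$$\mathbf h=[S\bar r(J_*-J')+\varepsilon]\,\mathbf n+[S\bar r g+\delta]\,\mathbf n^\perp. \tag{3}$$

The line $\delta=0$ is one of the factorizing lines of [5], and the other three follow by $\pi$ rotations. On this line the product state $|\Theta\rangle$, with all spins along $\mathbf n$, is an eigenstate with energy $E_\Theta$.

In the axes $(x',y',z')=(\mathbf n^\perp,-\mathbf e_y,\mathbf n)$, the nonzero couplings are $J_{x'x'}=J_{y'y'}=J_y$, $J_{z'z'}=J'$ and $J_{x'z'}=J_{z'x'}=-g$. Let $N_i=S-S_i^{z'}$, with eigenstates $|k\rangle$, $k=0,\dots,2S$, and let $N=\sum_iN_i$.

We represent each spin as the symmetric subspace of $2S$ qubits. Qubits are labeled $p,q$, and in geometric expressions a qubit stands for its site. Two qubits are adjacent if $r_{p-q}>0$. The state $|A\rangle$ has the qubits of the set $A$ flipped, or *occupied*, so that $|\emptyset\rangle=|\Theta\rangle$. Substitution in (1) gives

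$$H=E_\Theta+H_0-\delta V,\qquad H_0=\varepsilon N+B,\qquad V=\sum_iS_i^{x'}, \tag{4}$$

where $B=\sum_{\{p,q\}}r_{p-q}B_{pq}$. Each $B_{pq}$ annihilates $|00\rangle$, and in the basis $|10\rangle,|01\rangle,|11\rangle$ it reads

$$B_{pq}=\frac12\begin{pmatrix}J_*&-J_y&-g\\-J_y&J_*&-g\\-g&-g&2(J_*-J')\end{pmatrix}. \tag{5}$$

The off-diagonal elements of $B$ describe three *moves*: a hop to an adjacent empty qubit, and the creation or removal of an excitation adjacent to another one.

Below, $c$ and $C$ denote positive constants. They may depend on the couplings, $S$ and $\varepsilon$, but not on $L$, $\delta$ or the positions of the spins.

### B. Uniform ground state and gap

**Lemma 1.** *There is a constant $b$, independent of $L$ and $\varepsilon$, such that $0\le B\le bN$. Hence, for $\delta=0$ and $\varepsilon>0$, $|\Theta\rangle$ is the unique GS and the gap is at least $\varepsilon$. If $J_x\ge-J_y$, or if the lattice is bipartite, $|\Theta\rangle$ is not a GS for $\varepsilon<0$.*

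*Proof:* The antisymmetric vector has eigenvalue $(J_*+J_y)/2\ge0$ in (5). The symmetric block of $2B_{pq}$ has positive diagonal and determinant $2[(J_*-J_y)(J_*-J')-g^2]\ge0$. Thus $B_{pq}\ge0$. Also, $B_{pq}$ is at most $\|B_{pq}\|$ times the number of excitations on $p$ and $q$, which gives $B\le bN$.

If $J_*=J_x$, then $B$ annihilates $\sum_A(\tan\theta)^{|A|}|A\rangle$. If $J_*=-J_y$ and the lattice is bipartite, it annihilates the staggered one-excitation state. Both have $\langle H_0\rangle<0$ for $\varepsilon<0$. ∎

This threshold agrees with those given in [5] for FM arrays and antiferromagnetic chains. We assume $\varepsilon>0$ from now on.

### C. First order amplitudes

The first order correction to the GS is $\delta|\psi\rangle$, where

$$|\psi\rangle=\sum_{A\neq\emptyset}u(A)|A\rangle,\qquad H_0|\psi\rangle=V|\Theta\rangle=\tfrac12\sum_p|p\rangle. \tag{6}$$

For a lattice vector $l\ne0$, with $p$ at site $0$ and $q$ at site $l$, define

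$$\beta_l=u(\{p,q\}),\qquad w_l^2=\sum_{A\text{ meets sites }0\text{ and }l}u(A)^2. \tag{7}$$

Let $s(A)$ be the least number of edges of a connected subgraph of the qubit graph containing $A$. For the pair in (7), $c|l|\le s\le C|l|$.

Finally, fix $v$ with $r_v>0$. For $1\le k,m\le2S$, let $M_{km}$ be the value of $u$ on a set with $k$ qubits at site $0$ and $m$ at site $v$.

**Lemma 2.** *The quantities $u(A)$ and $w_l$ converge as $L\to\infty$, and their limits have the following properties.*

*(i) $u(A)$ is analytic in $\varepsilon\in\mathbb C\setminus[-b,0]$, with $|u(A)|\le\sqrt{S/2}\,/\,\mathrm{dist}(\varepsilon,[-b,0])$.*

*(ii) $w_l\le Ce^{-c|l|}$.*

*(iii) If $J_y\ge0$, then $u(A)\ge(c/|A|)^{2s(A)+1}$.*

*(iv) If $J_y\ne0$, the expansion of $u(A)$ in $1/\varepsilon$ starts at order $s(A)+1$, with a coefficient of modulus at least $(c/|A|)^{s(A)+1}$.*

*(v) The set $\mathcal E=\{\varepsilon>0:\det M=0\}$ has finitely many points in each $[\varepsilon_0,\infty)$, $\varepsilon_0>0$. It is empty if $S=1/2$ and $J_y\ge0$.*

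*Proof:* (i) On the complement of $|\Theta\rangle$, the operator $T=N^{-1/2}BN^{-1/2}$ has spectrum in $[0,b]$, and

$$N^{1/2}|\psi\rangle=(\varepsilon+T)^{-1}V|\Theta\rangle,\qquad \|V|\Theta\rangle\|^2=nS/2. \tag{8}$$

Any translationally invariant vector $|\phi\rangle$ satisfies

$$\sum_{A\text{ meets site }0}|\phi(A)|^2\le\langle\phi|N|\phi\rangle/n. \tag{9}$$

This gives the bound in (i). Now approximate $(\varepsilon+T)^{-1}$ by a polynomial in $T$, uniformly on $[0,b]$. The resulting amplitudes are supported on sets of bounded diameter and are independent of $L$ for large $L$. By (9), the error in $u(A)$ and $w_l$ is small uniformly in $L$. The limits therefore exist, and $u(A)$ is analytic by Vitali's theorem. For $|\varepsilon|>b$,

$$u(A)=\tfrac12\sum_{j\ge0}\varepsilon^{-j-1}\sum_p\langle A|(-N^{-1}B)^j|p\rangle. \tag{10}$$

(ii) We use a Combes–Thomas weight [13]. Put $\phi(A)=e^{\lambda\,\mathrm{diam}A}u(A)$. A move changes the diameter by a bounded amount, and $\sum_{A'\ne A}|B_{AA'}|\le C|A|$. Multiplying row $A$ of (6) by $e^{\lambda\,\mathrm{diam}A}\phi(A)$ and summing gives, for small $\lambda>0$,

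$$\begin{aligned}\langle\phi|V|\Theta\rangle&=\sum_{A,A'}(H_0)_{AA'}\cosh[\lambda(\mathrm{diam}A-\mathrm{diam}A')]\,\phi(A)\phi(A')\\&\ge(\varepsilon-C\lambda^2)\langle\phi|N|\phi\rangle.\end{aligned}$$

The left side is at most $(nS/2)^{1/2}\langle\phi|N|\phi\rangle^{1/2}$. Hence $\langle\phi|N|\phi\rangle\le Cn$, and (9) yields (ii).

(iii) For $J_y\ge0$ the off-diagonal elements of $H_0$ are nonpositive. Then $e^{-tH_0}$ has nonnegative entries and $u\ge0$. The diagonal element in row $A$ of (6) is at most $(\varepsilon+b)|A|$, so

$$u(\{p\})\ge c,\qquad u(A)\ge c\,u(A')/|A|\quad\text{if }B_{AA'}\ne0,\ A'\neq A. \tag{11}$$

Take a minimal tree containing $A$. Its leaves are occupied. Choose a leaf, remove its excitation if its neighbor in the tree is occupied, and otherwise hop it to that neighbor. Delete the leaf and repeat. After $s(A)$ moves a single excitation remains. Each hop can be replaced by a creation and a removal, which also covers $J_y=0$. Applying (11) along this sequence proves (iii).

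(iv) A hop or a removal lowers $s$ by at most one, while a creation or a diagonal factor does not lower it. The terms with $j<s(A)$ in (10) therefore vanish. Each sequence contributing to $j=s(A)$ consists of $|A|-1$ removals and $s(A)-|A|+1$ hops, so all contributions have the same sign. The sequence constructed in (iii) is one of them and gives the bound.

(v) In (10), $M_{km}$ starts at order $\varepsilon^{-k-m}$, where only removals contribute. The coefficient is $\frac12(gr_v/2)^{k+m-1}f_{km}$, with

$$f_{km}=\frac{km}{k+m}(f_{k-1,m}+f_{k,m-1}).$$

The boundary values are $f_{10}=f_{01}=1$ and $f_{k0}=f_{0k}=0$ for $k\ge2$. The numbers $e_{km}=(k+m)!\,f_{km}/(2\,k!\,m!)$ then obey $e_{11}=1$ and

$$e_{km}=m\,e_{k-1,m}+k\,e_{k,m-1}.$$

This is the recurrence of the Eulerian numbers, which count the permutations of $k+m-1$ objects with $k-1$ descents. By a classical result [14], $e_{km}/(k+m-1)!$ is the probability that a sum of $k+m-1$ independent uniform variables on $[0,1]$ lies in $[k-1,k]$. This equals the density at $k$ of a sum of $k+m$ such variables. Fourier inversion, with $\zeta(t)=e^{it}\sin t/t$, gives

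$$\frac{e_{km}}{(k+m-1)!}=\frac1\pi\int_{-\infty}^\infty\bar\zeta^{\,k}\zeta^m\,dt.$$

Consequently,

$$f_{km}=\frac{2\,k!\,m!}{\pi}\int_0^1\frac{dx}{x}\int_{-\infty}^\infty(x\bar\zeta)^k(x\zeta)^m\,dt.$$

This is a Gram matrix of linearly independent functions, so $\det f>0$. Thus $\det M$ is analytic and nonzero for large $\varepsilon$, which proves the first claim. For $S=1/2$ we have $M=\beta_v$, which is positive by (iii) when $J_y\geq 0$. ∎

## III. Entanglement range close to factorization

### A. Main results

For a finite set $X$ of sites, let $\rho_X$ be any limit point of the reduced GS as $L\to\infty$ at fixed field. We write $\rho_l$ for $X=\{0,l\}$. A state is *genuinely multipartite entangled* (GME) if it is not a mixture of states which are each a product across some bipartition of $X$. For two spins this just means entangled.

The static susceptibility at the factorizing field is

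$$\chi_l=\lim_{L\to\infty}2\langle\Theta|S_0^{x'}H_0^{-1}S_l^{x'}|\Theta\rangle. \tag{12}$$

It is the linear response of $\langle S_l^{x'}\rangle$ to a local field along $\mathbf n^\perp$ at site $0$. We set $\mathcal L=\ln(1/|\delta|)$.

**Theorem 1.** *Let $J_x>J_y>J_z\ge0$ and $\varepsilon>0$. There is a norm $\kappa$ on $\mathbb R^d$ such that $\chi_l=e^{-\kappa(l)+o(|l|)}$. For every $\eta\in(0,1)$ and all sufficiently small $\delta\ne0$:*

*(a) $\rho_l$ is entangled for all $l\ne0$ with $\kappa(l)\le(1-\eta)\mathcal L$.*

*(b) If $\varepsilon\notin\mathcal E$, which is always the case for $S=1/2$, then $\rho_l$ is separable for all $l$ with $\kappa(l)\ge(1+\eta)\mathcal L$.*

Thus the set of sites entangled with a given spin, scaled by $1/\mathcal L$, converges to the unit ball of $\kappa$, and $\xi(e)=1/\kappa(e)$.

**Theorem 2.** *Let $J_x>J_y>J_z$ have arbitrary signs.*

*(a) For all but countably many $\varepsilon>0$, every finite set $X$ of two or more spins is GME for $0<|\delta|<\delta_X$, with some $\delta_X>0$. If $J_y\ge0$ there are no exceptional values of $\varepsilon$. In that case, for each $\nu\geq2$ and small $\delta\neq0$, all sets of $\nu$ spins with diameter at most $c_\nu\mathcal L$ are GME.*

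*(b) For almost every $\varepsilon>0$ and all sufficiently small $\delta\ne0$, $\rho_l$ is entangled for $0<|l|\le c\mathcal L/\ln\mathcal L$ and separable for $|l|\ge C\mathcal L$.*

### B. Size-independent criteria

The norm of $|\psi\rangle$ grows as $\sqrt n$, so we expand local operators rather than the GS vector. Two published results are used.

The first is the stability theorem of Michalakis and Zwolak (Theorem 1 of [15]). It applies to a uniformly gapped, finite range, frustration-free Hamiltonian on a periodic lattice. The restrictions to balls must have locally indistinguishable GSs, and gaps decaying at most polynomially with the radius. For large $L$, the gap then remains at least half its value under any local perturbation whose strength is below an $L$-independent constant.

To apply it, assign to each site half of each of its bonds in $B$, together with $\varepsilon$ times the average of $N_j$ over a fixed ball containing those bonds. These terms are nonnegative and add up to $H_0$. Any partial sum has the product state as its only zero-energy state on its support, with a gap bounded below by a constant. Hence there is $\delta_0>0$ such that $H$ has a unique, uniformly gapped GS for $|\delta|\le\delta_0$ and large $L$.

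The second result is the spectral flow [16]. Along such a gapped path the GS is $U_\delta|\Theta\rangle$, where $U_0=1$ and

$$\partial_\delta U_\delta=i\sum_j\mathcal D_j\,U_\delta,\qquad \mathcal D_j=-\int_{-\infty}^{\infty}\mathcal W(t)\,\tau_t(S_j^{x'})\,dt.$$

Here $\tau_t(O)=e^{itH}Oe^{-itH}$, and $\mathcal W$ is a fixed bounded function decaying faster than any power.

Call an operator *quasi-local* at $j$ if it can be approximated by operators supported within distance $\varrho$ of $j$, with a norm error decaying faster than any power of $\varrho$, uniformly in $L$. By the Lieb–Robinson bound, $\tau_t$ preserves this property, with constants polynomial in $|t|$. Commutation with a lattice sum of quasi-local terms also preserves it. Since

$$\partial_\delta\tau_t(O)=-i\int_0^t\tau_{t'}([V,\tau_{t-t'}(O)])\,dt',$$

the $\mathcal D_j$ and all their $\delta$-derivatives are quasi-local (see also [17]).

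For a single-site operator $O$, set $O(\delta)=U_\delta^\dagger OU_\delta$. Its derivatives are unitary conjugates of sums of nested commutators of $O$ with $\sum_j\mathcal D_j$ and its derivatives. This has two consequences:

- The first three derivatives of $O(\delta)$ are bounded in norm, uniformly in $L$ and $|\delta|\le\delta_0$.
- The derivatives $\dot O$ and $\ddot O$ at $\delta=0$ are quasi-local.

The product rule extends the norm bounds to products of $\nu$ single-site operators, wherever they are located. Finally, first order perturbation theory gives

$$O|\Theta\rangle=0\quad\Longrightarrow\quad\dot O|\Theta\rangle=O|\psi\rangle. \tag{13}$$

**Lemma 3.** *(a) Let $|X|=\nu\ge2$, and let $A$ contain one qubit from each site of $X$. There is $c_\nu>0$, independent of the positions, such that $\rho_X$ is GME for $0<|\delta|<c_\nu|u(A)|$.*

*(b) If $\varepsilon\notin\mathcal E$, there are $C,l_0,\delta_1>0$ such that $\rho_l$ is separable whenever $|l|\ge l_0$ and $Cw_l<|\delta|\le\delta_1$.*

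*Proof:* We work at large finite $L$, and all estimates are uniform in $L$.

(a) For $Y\subset X$, let $|1_Y\rangle$ have level $1$ on $Y$ and level $0$ on $X\setminus Y$. Write $\rho_{Y,Y'}=\langle1_Y|\rho_X|1_{Y'}\rangle$. A state which is not GME obeys the Gühne–Seevinck inequality [18]

$$|\rho_{X,\emptyset}|\le\sum_{\{Y,X\setminus Y\}}\sqrt{\rho_{Y,Y}\,\rho_{X\setminus Y,X\setminus Y}}, \tag{14}$$

where the sum runs over bipartitions. It holds in any local dimension. Indeed, for a pure state that is a product across a bipartition, the corresponding term equals the left side. The left side is convex in $\rho_X$ and the right side is concave.

Put $O_Y=|1_\emptyset\rangle\langle1_Y|$ and $|\Phi_Y\rangle=O_Y(\delta)|\Theta\rangle$, so that $\rho_{Y,Y'}=\langle\Phi_{Y'}|\Phi_Y\rangle$. We have $|\Phi_\emptyset\rangle=|\Theta\rangle+O(\delta)$. For $Y\ne\emptyset$, Eq. (13) gives $|\Phi_Y\rangle=\delta\,O_Y|\psi\rangle+O(\delta^2)$. The right side of (14) is therefore $O(\delta^2)$, whereas

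$$\rho_{X,\emptyset}=(2S)^{\nu/2}u(A)\,\delta+O(\delta^2).$$

Thus (14) is violated in the stated interval, by a margin that survives $L\to\infty$.

(b) Let $P_k=|0\rangle\langle k|$ act at site $0$, and $Q_m=|0\rangle\langle m|$ at site $l$. Up to a full transposition, $\rho_l$ is the Gram matrix of the vectors

$$|\Phi_{km}\rangle=P_k(\delta)Q_m(\delta)|\Theta\rangle.$$

Let $o(1)$ denote terms that vanish as $|l|\to\infty$. By quasi-locality, the commutators $[P_k,\dot Q_m]$, $[\dot P_k,Q_m]$ and $[P_k,\ddot Q_m]$ are $o(1)$. For $k,m\ge1$, Taylor's formula and (13) then give

$$\begin{aligned}
|\Phi_{00}\rangle&=|\Theta\rangle+O(\delta),\\
|\Phi_{k0}\rangle&=\delta\,[\dot P_k|\Theta\rangle+o(1)]+O(\delta^2),\\
|\Phi_{0m}\rangle&=\delta\,[\dot Q_m|\Theta\rangle+o(1)]+O(\delta^2),\\
|\Phi_{km}\rangle&=\delta\,P_kQ_m|\psi\rangle+\delta^2[\dot P_k\dot Q_m|\Theta\rangle+o(1)]+O(\delta^3).
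\end{aligned}$$

Moreover, $\|P_kQ_m|\psi\rangle\|\le w_l$.

Apply the invertible local filter $F=\mathrm{diag}(1,\delta^{-1},\dots,\delta^{-1})$ to both spins. In the product state $|\Theta\rangle$, expectation values of distant quasi-local operators factorize up to $o(1)$. Hence

$$(F\otimes F)\,\rho_l^T\,(F\otimes F)=\Gamma\otimes\Gamma+O(|\delta|+w_l/|\delta|)+o(1) \tag{15}$$

for $w_l\le|\delta|$. Here $\Gamma$ is the Gram matrix of $|\Theta\rangle,P_1|\psi\rangle,\dots,P_{2S}|\psi\rangle$.

Project these $2S+1$ vectors onto the states in which all sites except $v$ are in level $0$. The resulting square matrix is block triangular, with diagonal blocks $1$ and $\binom{2S}{k}^{1/2}M_{km}\binom{2S}{m}^{1/2}$. For $\varepsilon\notin\mathcal E$ its limit is invertible, so $\Gamma\ge c$ for large $L$.

A further local filter $\Gamma^{-1/2}\otimes\Gamma^{-1/2}$ turns (15) into the identity plus an error. The error can be made arbitrarily small by the choice of $C$, $l_0$ and $\delta_1$. All Hermitian matrices in a neighborhood of the identity are separable [19]. Invertible local filters, full transposition and limits preserve separability, which proves (b). ∎

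Part (a) is governed by the single amplitude $\beta_l$. Part (b) is governed by $w_l$, which includes configurations with arbitrarily many additional excitations. We next show that in the FM case both decay at the same rate as $\chi_l$.

### C. Ferromagnetic couplings

The correspondence between spin Hamiltonians at special couplings and stochastic processes is well known [20]. We combine it with the graphical construction of additive processes [21]. Attach independent Poisson clocks to the qubit graph, with the following rates and effects:

- *Copy*, at rate $r_{p-q}(J_x-J_y)/2$ for each ordered pair. If $p$ is occupied, $q$ becomes occupied.
- *Jump*, at rate $r_{p-q}(J_y-J_z)/2$ for each ordered pair. A particle at $p$ moves to $q$, and merges with any particle there.
- *Swap*, at rate $r_{p-q}J_z/2$ for each unordered pair. The contents of $p$ and $q$ are exchanged.

All rates are nonnegative in the FM case, where $J_*=J_x$. Set $a=\tan\theta$, so that $ga=J_x-J_y$ and $g/a=J_y-J_z$. Comparison with (5) shows that the generator of this process is $-a^{-N}Ba^N$.

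Let $A_t$ be the process started from $A$, and define

$$\Lambda_t(A)=\exp\Big(-\varepsilon\int_0^t|A_{t'}|\,dt'\Big).$$

We write $\Lambda_t(p)$ when $A=\{p\}$. The Feynman–Kac formula gives

$$\langle A|e^{-tH_0}|A'\rangle=a^{|A|-|A'|}\,\mathbb E[\Lambda_t(A);\,A_t=A']. \tag{16}$$

Two properties of the process will be used repeatedly.

*Additivity.* With the same clocks, $(A\cup A')_t=A_t\cup A'_t$, and a nonempty set stays nonempty. Thus, for nonempty $A$, $\Lambda_t(A)\le e^{-\varepsilon t}$, and $\Lambda_t(A)$ decreases when $A$ is enlarged.

*Locality.* To travel a distance $\varrho$, the descendants of a particle need a time-ordered chain of $k\ge c\varrho$ clock rings. Such a chain occurs before time $t$ with probability at most $(Ct)^k/k!$. At fixed $t$, all exponential moments of the distance traveled are therefore finite. Moreover, two particles have disjoint and independent evolutions up to time $t$, apart from an event whose probability vanishes as their separation grows.

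Together with $\Lambda_t\le e^{-\varepsilon t}$, locality also justifies taking $L\to\infty$ in (16) and in its time integrals. We work on $\mathbb Z^d$ in what follows.

**Lemma 4.** *In the FM case there is a norm $\kappa$ such that each of $\chi_l$, $\beta_l$ and $w_l$ equals $e^{-\kappa(l)+o(|l|)}$.*

*Proof:* **1. The norm and the susceptibility.** Let $p_l$ be the first qubit of site $l$, and put

$$G_t(l)=\langle p_0|e^{-tH_0}|p_l\rangle,\qquad G(l)=\sup_{t\ge0}G_t(l)\in(0,1].$$

Positivity of (16) gives $G_{t+t'}(l+l')\ge G_t(l)G_{t'}(l')$. Thus $-\ln G$ is subadditive, and it is even. By the subadditive lemma, $\kappa(l)=-\lim_{j\to\infty}j^{-1}\ln G(jl)$ extends to a seminorm on $\mathbb R^d$, and

$$\kappa(l)\le-\ln G(l)\le\kappa(l)+o(|l|).$$

Locality gives $G_t(l)\le e^{-\varepsilon t}\min\{1,(Ct)^k/k!\}$ with $k\ge c|l|$. Hence $G(l)\le e^{-c|l|}$, and $\kappa$ is a norm. Interpolating between $G_t\le e^{-\varepsilon t}$ and $G_t\le e^{-\kappa}$, we find

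$$G_t(l)\le e^{-\eta\varepsilon t-(1-\eta)\kappa(l)},\qquad 0<\eta<1. \tag{17}$$

For $l\ne0$, $\chi_l=2S^2\int_0^\infty G_t(l)\,dt$. Equation (17) bounds this from above. The inequality $G_{t+t'}(l)\ge G_t(l)G_{t'}(0)\geq G_t(l)e^{-Ct'}$ gives $\chi_l\ge cG(l)$. This proves the claim for $\chi_l$.

**2. Lower bound on $\beta_l$.** Since $J_y>0$, Eq. (11) applied to hops shows that $\ln\beta_l$ is Lipschitz on $\mathbb Z^d\setminus\{0\}$. Also, $|\psi\rangle=\int_0^\infty e^{-t'H_0}V|\Theta\rangle\,dt'$ dominates $e^{-tH_0}|\psi\rangle$ entrywise. For any lattice vector $x\neq0$ and large $|l|$, it follows that

$$\beta_{l+2x}\ge\langle p_{-x},p_{l+x}|e^{-tH_0}|p_0,p_l\rangle\,\beta_l.$$

By locality, the matrix element is at least $G_t(x)^2-o(1)$ as $|l|\to\infty$. With a suitable $t$ we obtain $\beta_{l+2x}\ge\frac12G(x)^2\beta_l$ for large $|l|$. Iterating this and using the Lipschitz property,

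$$\liminf_{j\to\infty}j^{-1}\ln\beta_{jx}\ge\ln G(x)-1.$$

Apply this to $mx$, divide by $m$ and let $m\to\infty$. The right side becomes $-\kappa(x)$. Rational directions are dense and $\ln\beta_l$ is Lipschitz, so

$$\beta_l\ge e^{-\kappa(l)-o(|l|)}. \tag{18}$$

**3. Reduction of $w_l$ to a two-particle estimate.** The left side of (16) is symmetric in $A$ and $A'$. This gives two expressions for the same amplitude:

$$u(A)=\tfrac12a^{|A|-1}\int_0^\infty\mathbb E[\Lambda_t(A);\,|A_t|=1]\,dt, \tag{19}$$

$$u(A)=\tfrac12a^{1-|A|}\sum_p\int_0^\infty\mathbb E[\Lambda_t(p);\,\{p\}_t=A]\,dt. \tag{20}$$

By additivity, the integral in (19) decreases when $A$ is enlarged. Thus $u(A)\le a^{|A|-2}\beta_l$ if $A$ meets sites $0$ and $l$. Use this for one factor $u(A)$ in (7), and (20) for the other. Since $\beta_l\le w_l$, we obtain

$$w_l\le\frac1{2a}\sum_p\int_0^\infty\mathbb E[\Lambda_t(p);\,\{p\}_t\text{ meets sites }0\text{ and }l]\,dt.$$

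For $\lambda\in\mathbb R^d$, translation invariance then yields

$$\sum_{l\ne0}e^{\lambda\cdot l}w_l\le\frac Sa\int_0^\infty I_t\,dt,\qquad I_t=\mathbb E\Big[\Lambda_t(p_0)\sum_{q,q'\in\{p_0\}_t}e^{\lambda\cdot(q-q')}\Big]. \tag{21}$$

Call $\lambda$ *admissible* if, for some $\eta>0$, $|\lambda\cdot l|\le(1-2\eta)\kappa(l)$ for all $l$. We now show that the integral in (21) is finite for admissible $\lambda$.

**4. One marked particle.** Define

$$W_t^\pm(q)=\sum_{q'\in\{q\}_t}e^{\pm\lambda\cdot(q'-q)},\qquad Z_t=\mathbb E[\Lambda_t(q)W_t^\pm(q)].$$

By symmetry, $Z_t$ depends neither on $q$ nor on the sign. We claim that it decays exponentially.

Additivity and the Markov property give $Z_{t+t'}\le Z_tZ_{t'}$. Hence $\omega=\lim_{t\to\infty}t^{-1}\ln Z_t$ exists, and $Z_t\ge e^{\omega t}$. Suppose that $\omega\ge0$, and choose $\tau$ with $e^{-\varepsilon\tau}Z_\tau\le e^{\omega\tau}/4$.

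If $q\in A$ and $\mathrm{diam}A>D$, some $q'\in A$ is farther than $D/2$ from $q$. When the evolutions of $q$ and $q'$ are disjoint, $\Lambda_\tau(A)\le e^{-\varepsilon\tau}\Lambda_\tau(q)$. By locality and the Cauchy–Schwarz inequality, we can fix $D$ so large that

$$\mathbb E[\Lambda_\tau(A)W_\tau^+(q)]\le\tfrac12e^{\omega\tau}\qquad(q\in A,\ \mathrm{diam}A>D). \tag{22}$$

Without the condition on the diameter, the left side is at most $Z_\tau$.

Let $y_j$ be the contribution to $Z_{j\tau}$ from final sets of diameter at most $D$. There are finitely many such sets up to translation. Each collapses in unit time onto any prescribed one of its members with $\Lambda$-weighted probability at least $c_D>0$. By (17) and admissibility,

$$y_j\le c_D^{-1}\sum_q\langle p_0|e^{-(j\tau+1)H_0}|q\rangle\,e^{\lambda\cdot q}\le Ce^{-\eta\varepsilon j\tau}.$$

Now split $Z_{m\tau}$ according to the last index $j\le m$ for which the set at time $j\tau$ has diameter at most $D$. Every final particle has a chain of ancestors at the times $j\tau,\dots,m\tau$. Sum over all such chains and apply the Markov property to one interval at a time, starting from the last. The first interval contributes at most $Z_\tau$, and each later one is bounded by (22). Therefore

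$$Z_{m\tau}\le y_m+Z_\tau\sum_{j<m}y_j\,\big(\tfrac12e^{\omega\tau}\big)^{m-j-1}.$$

It follows that $e^{-\omega m\tau}Z_{m\tau}\to0$, which contradicts $Z_t\ge e^{\omega t}$. Hence $\omega<0$. In particular, taking $\lambda=0$, the quantity $Z_t^0=\mathbb E[\Lambda_t(p_0)\,|\{p_0\}_t|]$ decays exponentially.

**5. Two marked particles.** Choose a new $\tau$ with $Z_\tau\le1/2$. For $q,q'\in A$, consider

$$\mathbb E[\Lambda_\tau(A)\,W_\tau^+(q)\,W_\tau^-(q')]. \tag{23}$$

By locality this is always bounded by a constant. When the two evolutions are disjoint, $\Lambda_\tau(A)\le\Lambda_\tau(q)\Lambda_\tau(q')$. Thus (23) is at most $Z_\tau^2+o(1)$ as $|q-q'|\to\infty$. Fix a new $D$ such that it is at most $1/2$ for $|q-q'|>D$.

For each pair in $I_{m\tau}$, follow two chains of ancestors back to the last time $j\tau$ at which they are within distance $D$. Such a time exists, since both chains start at $p_0$. The total weight of close pairs at time $j\tau$ is at most $CZ_{j\tau}^0$. Summing over the subsequent chains and using the bounds on (23), we get

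$$I_{m\tau}\le C\sum_{j\le m}Z_{j\tau}^0\,2^{-(m-j)}.$$

This is summable in $m$. Locality also gives $I_{m\tau+t}\le CI_{m\tau}$ for $0\le t\le\tau$, so the integral in (21) is finite.

We conclude that $w_l\le C_\lambda e^{-\lambda\cdot l}$ for every admissible $\lambda$. By norm duality and compactness, for each $\eta>0$ there is a finite set of admissible vectors with $\max_\lambda\lambda\cdot l\ge(1-\eta)\kappa(l)$ for all $l$. Hence $w_l\le e^{-\kappa(l)+o(|l|)}$. Together with (18) and $\beta_l\le w_l$, this proves the lemma. ∎

*Proof of Theorem 1:* By Lemma 4 and the positivity of $\beta_l$, for all $l\ne0$,

$$\beta_l\ge c_\eta e^{-(1+\eta/2)\kappa(l)},\qquad w_l\le C_\eta e^{-(1-\eta/2)\kappa(l)}.$$

As $\delta\to0$, $\beta_l/|\delta|\to\infty$ uniformly in the region $\kappa(l)\le(1-\eta)\mathcal L$, so Lemma 3(a) applies there. In the region $\kappa(l)\ge(1+\eta)\mathcal L$, we have $w_l/|\delta|\to0$ and $|l|\to\infty$ uniformly, so Lemma 3(b) applies. ∎

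### D. Couplings of arbitrary sign

For $J_y<0$ the contributions to an amplitude can cancel. Analyticity in the parallel field then takes the place of positivity.

*Proof of Theorem 2:* (a) Let $A$ contain one qubit from each site of $X$, with $|X|=\nu$. If $J_y\ge0$, Lemma 2(iii) and $s(A)\le C\nu\,\mathrm{diam}X$ give $u(A)\ge e^{-C_\nu\mathrm{diam}X}$. Both claims then follow from Lemma 3(a).

If $J_y<0$, each $u(A)$ is analytic in $\varepsilon$ and not identically zero, by Lemma 2(i) and (iv). There are countably many finite sets $A$, so all amplitudes are nonzero outside a countable set of $\varepsilon$. Lemma 3(a) again applies.

(b) Separability follows from Lemmas 2(ii) and 3(b) for every $\varepsilon\notin\mathcal E$. Entanglement follows from part (a) if $J_y\ge0$, so let $J_y<0$.

The map $\varepsilon=b(1-z)^2/(4z)$ sends the unit disk onto the complement of $[-b,0]$ in the Riemann sphere. It sends $0$ to $\infty$ and $(0,1)$ onto $(0,\infty)$. Let $s$ be the graph distance of the pair, and put $f_l(z)=\varepsilon^{s+1}\beta_l$. By Lemma 2(i) and (iv), $f_l$ is analytic in the disk and $|f_l(0)|\ge e^{-Cs}$. By the maximum principle, $|f_l|\le e^{C_\varrho s}$ for $|z|\le\varrho<1$.

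Fix $\varrho_1<\varrho_2<1$. By Jensen's formula, $f_l$ has at most $Cs$ zeros $z_k$ in $|z|<\varrho_2$. Divide $f_l$ by their Blaschke product for this disk, and apply Harnack's inequality to the logarithm of the modulus of the quotient. This gives

$$|f_l(z)|\ge e^{-Cs}\prod_k\tfrac12|z-z_k|,\qquad|z|\le\varrho_1.$$

Exclude the points of $(0,\varrho_1)$ within distance $s^{-d-2}$ of some $z_k$. They have measure at most $Cs^{-d-1}$, which is summable over $l\in\mathbb Z^d\setminus\{0\}$. By the Borel–Cantelli lemma, almost every $z$ is excluded for only finitely many $l$. Those finitely many $\beta_l$ are nonzero outside the countable set of part (a). Since $\varrho_1$ is arbitrary, for almost every $\varepsilon>0$ there is $C$ such that

$$|\beta_l|\ge\exp[-C|l|\ln(2+|l|)]\qquad\text{for all }l\ne0.$$

For $|l|\le c\mathcal L/\ln\mathcal L$ with small $c$, the right side exceeds $|\delta|^{1/2}$. Lemma 3(a) completes the proof. ∎

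### E. Discussion

All connected equal-time correlations between different sites vanish in $|\Theta\rangle$, but its response to a local field is nonzero at every distance. Theorem 1 shows that this response fixes the size and shape of the entangled region near factorization. The direction of the detuning in the plane orthogonal to $\mathbf n$ is irrelevant, since rotating it only multiplies $|\psi\rangle$ by a phase.

The coefficient can be bounded explicitly. For the FM chain with first neighbor couplings, $r_{\pm1}=1$, the length $\xi=1/\kappa(1)$ satisfies

$$\frac{\varepsilon+2SJ_y}{2SJ_x}\le\cosh\frac1\xi\le\frac{\varepsilon+2SJ_x}{2SJ_y}. \tag{24}$$

For the upper bound, keep only histories without copies. This gives $Z_t\ge e^{-t(\varepsilon+2SJ_x-2SJ_y\cosh\lambda)}$, which must decay for $|\lambda|<1/\xi$. For the lower bound, ignoring mergers gives $\mathbb E\,W_t^+\le e^{2St(J_x\cosh\lambda-J_y)}$. Hence $G_t(l)e^{\lambda l}\le1$ whenever $2SJ_x\cosh\lambda\le\varepsilon+2SJ_y$. The two bounds meet as $J_y\to J_x$, and they give $1/\xi=\ln\varepsilon+O(1)$ at strong fields.

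The proofs of Lemma 2(ii), (iii) and Lemma 3 also hold at large finite $L$. For $J_y\ge0$ and $\varepsilon\notin\mathcal E$, all pairs are therefore entangled when $0<|\delta|<e^{-CL}$. The most distant pairs are separable when $e^{-cL}<|\delta|\le\delta_1$. The full range regime of [5] thus occupies a window that is exponentially narrow in the linear size.

The non-vanishing of all two-spin amplitudes, used in [5], can fail for couplings of mixed sign. In the first neighbor chain with $J_x>0>J_z$ and $J_y=0$, Lemma 2(iii) gives $\beta_2>0$ at $\varepsilon=1$. By (8), $\beta_2$ is continuous in the couplings, so this persists for slightly negative $J_y$. At large $\varepsilon$, however, $\beta_2$ has the sign of $gJ_y<0$. It must vanish at some intermediate field, where the first order argument is inconclusive.

Some cases remain open. We have not determined whether $\mathcal E$ is empty for $S>1/2$, nor the exact coefficient of the range outside the FM case. The proofs also require $\varepsilon>0$. They do not cover the degenerate transverse and Néel-type factorizing points, or any factorized GS at $\varepsilon\le0$ on a frustrated lattice.

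## IV. Conclusions

We have obtained the range of pairwise entanglement near non-transverse factorizing fields in infinite $XYZ$ arrays. For FM couplings it grows as $\xi\ln(1/|\delta|)$, with $\xi$ the decay length of the static susceptibility, and pairs beyond this distance are exactly separable. The law holds in any dimension and for any finite coupling range, at every $\varepsilon>0$ for spin $1/2$ and outside a discrete set for higher spin.

We have also shown that every finite set of spins becomes genuinely multipartite entangled as factorization is approached. For couplings of arbitrary sign this holds at all but countably many fields. At almost every field, the pairwise range then lies between $c\mathcal L/\ln\mathcal L$ and $C\mathcal L$.
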